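\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Span}{span}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newtheorem*{MainThm}{Theorem \ref{thm:Main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On a growth gap for wreath products and full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the normal closure of some element of a finitely generated group has an abelianisation that is not finitely generated, then the group grows at least as fast as $\exp(n^{2/3})$. It follows that permutational wreath products over infinite sets and topological full groups of minimal Cantor systems never come close to the threshold $\exp(\sqrt{n})$ of Grigorchuk's Gap Conjecture.
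\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth function} $\gamma_G(n)$ of a finitely generated group $G$ counts its elements of word length at most $n$. By a theorem of Gromov \cite{Gromov81}, it is bounded by a polynomial exactly when $G$ is virtually nilpotent, and by a theorem of Grigorchuk \cite{Grigorchuk84}, it can lie strictly between polynomial and exponential. One would like to know how slowly a group can grow without being virtually nilpotent. Grigorchuk's \emph{Gap Conjecture} \cite{Grigorchuk14} predicts that nothing lies between polynomial growth and $\exp(\sqrt n)$, and a companion question of his asks whether some group has growth equivalent to $\exp(\sqrt n)$.

The exponent $1/2$ comes from residually nilpotent groups, for which the conjecture holds \cite{Grigorchuk89,LubotzkyMann91}. Versions with a smaller exponent are known for other classes of residually finite groups \cite{Wilson11,EMST26}. Larger exponents have been obtained for particular families by exploiting their recursive structure. Most notably, Erschler and Zheng \cite{ErschlerZheng20} showed that the upper bound of Bartholdi \cite{Bartholdi98} for the first Grigorchuk group has the correct exponent $\alpha_0\approx 0.7674$.

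Besides branch groups, two constructions have been especially fruitful in producing groups of intermediate growth. The first is the \emph{permutational wreath product} $W\wr_X G=\big(\bigoplus_X W\big)\rtimes G$, with which Bartholdi and Erschler realised the growth $\exp(n^\alpha)$ for every $\alpha\in[\alpha_0,1)$ \cite{BartholdiErschler12,BartholdiErschler14}. The second is the \emph{topological full group}, with which Nekrashevych obtained the first simple groups of intermediate growth \cite{Nekrashevych18}; upper bounds of the form $\exp(n^\alpha)$ with $\alpha<1$ were later found for such groups \cite{BNZ22}. It is natural to ask where the limits of these constructions lie. Francoeur \cite{Francoeur21} found one such limit: a wreath product over an infinite set acted on by a branch group is never finitely presented. Here we ask whether either construction, with any acting group at all, can approach $\exp(\sqrt n)$.

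An argument going back to Milnor \cite{Milnor68} shows that neither can go below it. Suppose that the normal closure of an element $z$ is not finitely generated. Then, for each $r$, some conjugate of $z$ by an element of length $r$ lies outside the subgroup generated by the conjugates by shorter elements. The subproducts of $k$ such conjugates are $2^k$ distinct elements of length $O(k^2)$, which gives the exponent $1/2$. We show that this is never the truth when the failure of finite generation is visible in the abelianisation.

\begin{thmx}\label{thm:Main}
Let $G$ be a finitely generated group, and suppose that the normal closure of some element of $G$ has an abelianisation that is not finitely generated. Then, $\gamma_G(n)\succcurlyeq\exp(n^{2/3})$.
\end{thmx}

The bound holds at every large radius, and no action on a tree, self-similarity or residual property is assumed. It applies to both of the constructions above.

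\begin{corx}\label{cor:Wreath}
Let $G$ be a group acting on an infinite set $X$ and let $W\neq 1$ be a group. If $W\wr_X G$ is finitely generated, then its growth is at least $\exp(n^{2/3})$.
\end{corx}

\begin{corx}\label{cor:Full}
Let $G$ be a finitely generated group of homeomorphisms of a Cantor set that acts minimally and contains its $3$-cycles (Definition \ref{defn:Cycles}). Then, $\gamma_G(n)\succcurlyeq\exp(n^{2/3})$.
\end{corx}

Corollary \ref{cor:Full} covers all finitely generated topological full groups and alternating full groups \cite{Nekrashevych19} of minimal groupoids of germs on a Cantor set, and in particular the simple groups of \cite{Nekrashevych18}.

The heart of the proof is the following statement, which says that a random walk explores any linear orbit at least at the diffusive rate.

\begin{thmx}\label{thm:Rank}
Let $G$ be a group generated by a finite set $S$ and acting linearly on a vector space over a field $K$. Let $v$ be a vector whose orbit spans a subspace of infinite dimension. If $Y_1,Y_2,\dots$ are independent and uniformly distributed on $S$, then for all $t\geq 0$,
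\[\E\dim\Span\{v,\ Y_1v,\ Y_1Y_2v,\ \dots,\ Y_1\cdots Y_tv\}\geq\sqrt{\frac{t+1}{2|S|}}.\]
\end{thmx}

The order $\sqrt t$ is optimal, as the regular representation of $\Z$ shows. Theorem \ref{thm:Rank} yields a random walk of entropy at least $c\sqrt t$, and the Varopoulos--Carne inequality converts this into growth.

Using random walks to bound growth from below is not a new idea; see \cite{CGP01,Erschler04,ErschlerZheng20}. Moreover, for a permutation module, the dimension in Theorem \ref{thm:Rank} is the size of an \emph{inverted orbit}. Its expectation is a sum of escape probabilities on the Schreier graph and can be estimated through effective resistance, as in the work of Amir and Vir\'ag \cite{AmirVirag17}. Corollary \ref{cor:Wreath} can therefore be assembled from known ingredients, although we have not found it stated. For a general module, which is what Theorem \ref{thm:Main} and Corollary \ref{cor:Full} require, a vector can lie in the span of its predecessors without being equal to any of them, and escape probabilities no longer give a lower bound. We replace them by an extremal argument in the lattice of subspaces, modelled on Harder--Narasimhan polygons.

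Our results fall short of a full answer in two ways. We do not know whether the exponent $2/3$ is optimal, even for wreath products. Nor does the theorem settle the Gap Conjecture in general: in particular, it says nothing about just-infinite branch groups such as the first Grigorchuk group, whose normal subgroups are all finitely generated.

Section \ref{sec:Preliminaries} contains the facts about growth and entropy that we need. Theorem \ref{thm:Rank} is proved in Section \ref{sec:Spans}, and Theorem \ref{thm:Main} and its corollaries in Section \ref{sec:Proof}.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Growth and abelian normal subgroups}

For two non-decreasing functions $f,g$ on $\N$, we write $f\succcurlyeq g$ if there exists $C\in\N$ such that $f(Cn)\geq g(n)$ for all large $n$. Up to the associated equivalence, $\gamma_G$ does not depend on the finite generating set, and it dominates the growth of every quotient and of every finitely generated subgroup of $G$. Notice also that $\gamma_G(mn)\leq\gamma_G(n)^m$.

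We will use two classical results. The first is that a finitely generated subgroup of $\mathrm{GL}_d(\Q)$ of subexponential growth is virtually nilpotent \cite{Tits72,Milnor68,Wolf68}. The second is the following.

\begin{lemma}[{\cite[Lemma 1]{Milnor68}}]\label{lemma:Milnor}
Let $G$ be a finitely generated group of subexponential growth and let $A$ be an abelian normal subgroup of $G$. For all $a\in A$ and $g\in G$, the subgroup $\langle g^iag^{-i}\mid i\in\Z\rangle$ is finitely generated.
\end{lemma}

Together, they allow us to work with vector spaces instead of abelian groups.

\begin{prop}\label{prop:Field}
Let $G$ be a finitely generated group of subexponential growth, let $N$ be the normal closure of an element $z\in G$, and let $A=N/N'$. If $A$ is not finitely generated, then there is a prime field $K$ such that $A\otimes K$ has infinite dimension.
\end{prop}
\begin{proof}
We write $A$ additively. It is a $\Z G$-module, generated by the image $a$ of $z$. Let us assume that $A\otimes\Q$ and all the quotients $A/pA$, for $p$ prime, have finite dimension, and let us show that $A$ is a finitely generated group.

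Let $T$ be the torsion subgroup of $A$. The image of $G$ in $\mathrm{GL}(A\otimes\Q)$ has subexponential growth, so it is virtually nilpotent and hence a product of finitely many cyclic subgroups. Thus, there are $g_1,\dots,g_k\in G$ such that $A/T$ is generated by the images of the elements $g_1^{i_1}\cdots g_k^{i_k}a$. Applying Lemma \ref{lemma:Milnor} successively to $g_k,\dots,g_1$, in the quotient of $G$ by the preimage of $T$, we see that $A/T$ is finitely generated. It is therefore free abelian, and $A=T\oplus F$ for some finitely generated free abelian subgroup $F$.

Let $T_0$ be the submodule generated by the $T$-components of $a$ and of the elements $sf$, where $s$ runs over a finite symmetric generating set of $G$ and $f$ over a basis of $F$. Then $T_0\oplus F$ is a submodule containing $a$, so $T_0=T$. Being generated as a module by finitely many elements of finite order, $T$ has finite exponent. Each $T/pT$ is a direct summand of $A/pA$ and is thus finite. It follows that $T$ is finite, and so $A$ is finitely generated.
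\end{proof}

\subsection{Entropy of random walks}

The \emph{entropy} of a random variable $X$ with finitely many values and law $P$ is $H(X)=-\E\log P(X)$. We will use the following standard facts:
\begin{enumerate}
\item conditioning does not increase entropy;
\item $H(X)\geq-\log\max_xP(x)$;
\item $H(X)\leq-\E\log q(X)$ for every positive function $q$ with $\sum_xq(x)\leq1$.
\end{enumerate}

Let $\mu$ be a symmetric probability measure on a group $G$ whose support is a finite generating set, and let $|\cdot|$ be the word length with respect to this set. We denote by $X_t$ the product of $t$ independent elements of law $\mu$.

\begin{thm}[Varopoulos \cite{Varopoulos85}, Carne \cite{Carne85}]\label{thm:VC}
For all $t\geq1$ and $g\in G$, we have $\mathbb{P}(X_t=g)\leq 2\exp\big(-|g|^2/2t\big)$.
\end{thm}

A walk of small entropy therefore stays in a ball of radius much smaller than $t$, and this ball must still be large enough to hold its entropy. We include a proof of the precise form of this principle that we need.

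\begin{prop}\label{prop:EntropyGrowth}
If there is $c>0$ such that $H(X_t)\geq c\sqrt t$ for all $t\geq1$, then $\gamma_G(n)\succcurlyeq\exp(n^{2/3})$.
\end{prop}
\begin{proof}
Let us fix $n,t\geq1$, and write
\[\Lambda=\log\big(2\gamma_G(n)\big),\qquad h=H(X_t)+\log2,\qquad L=\E|X_t|.\]
Taking logarithms in Theorem \ref{thm:VC} and averaging, we get $L^2\leq\E|X_t|^2\leq2th$.

For $g\in G$, let $m(g)=\lfloor|g|/n\rfloor+1$. There are at most $\gamma_G(n)^m$ elements with $m(g)=m$, so $\sum_ge^{-\Lambda m(g)}\leq\sum_{m\geq1}2^{-m}=1$. Hence, $H(X_t)\leq\Lambda(1+L/n)$. As $\log2\leq\Lambda$, we obtain
\[h\leq2\Lambda+\frac{\Lambda}{n}\sqrt{2th}\leq2\Lambda+\frac h2+\frac{t\Lambda^2}{n^2},\]
that is, $h\leq4\Lambda+2t\Lambda^2/n^2$.

Suppose that $\Lambda\leq n^2$ and choose $t=\lfloor n^2/\Lambda\rfloor$, so that $t\geq n^2/2\Lambda$. Then,
\[\frac{cn}{\sqrt{2\Lambda}}\leq c\sqrt t\leq h\leq6\Lambda,\]
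which gives $\Lambda^3\geq c^2n^2/72$. Thus, for every $n\geq 1$, either $\Lambda>n^2$ or $\Lambda\geq(c^2/72)^{1/3}n^{2/3}$, and the result follows.
\end{proof}

\section{Random walks and spans of orbits}\label{sec:Spans}

Throughout this section, $G$, $S$, $K$, $v$ and $Y_1,Y_2,\dots$ are as in Theorem \ref{thm:Rank}, and $M$ is the span of the orbit of $v$. We set
\[W_t=\Span\{v,Y_1v,\dots,Y_1\cdots Y_tv\},\qquad r(t)=\E\dim W_t.\]
Our aim is to bound the increments of $r$ from below. We therefore fix $t\geq0$ and write $r=r(t)$ and $p=r(t+1)-r(t)$. Notice that $r\geq1$ and $p\geq0$.

For a finite-dimensional subspace $U$ of $M$, we define
\[\Psi(U)=\E\dim(U\cap W_t).\]
The argument plays two properties of $\Psi$ against each other. The first says that $\Psi$ is supermodular, and the second that if $p$ is small, then $\Psi$ cannot drop much when $U$ is translated by a generator.

\begin{lemma}\label{lemma:Supermodular}
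For all finite-dimensional subspaces $U,U'$ of $M$, we have
\[\Psi(U)+\Psi(U')\leq\Psi(U+U')+\Psi(U\cap U').\]
\end{lemma}
\begin{proof}
The space $(U+U')\cap W_t$ contains $(U\cap W_t)+(U'\cap W_t)$, whose dimension is $\dim(U\cap W_t)+\dim(U'\cap W_t)-\dim(U\cap U'\cap W_t)$. It remains to take expectations.
\end{proof}

\begin{lemma}\label{lemma:Harmonic}
For every finite-dimensional subspace $U$ of $M$, we have
\[\sum_{s\in S}\big(\Psi(U)-\Psi(s^{-1}U)\big)\leq|S|\,p.\]
\end{lemma}
\begin{proof}
Let $W'=\Span\{v,Y_2v,\dots,Y_2\cdots Y_{t+1}v\}$. This subspace has the same law as $W_t$ and is independent of $Y_1$. The space $W_{t+1}$ contains both $W_t$ and $Y_1W'$, so
\begin{align*}
\dim(U\cap W_t)&\leq\dim(U\cap W_{t+1})\\
&\leq\dim(U\cap Y_1W')+\dim W_{t+1}-\dim W'.
\end{align*}
Since $\dim(U\cap Y_1W')=\dim(Y_1^{-1}U\cap W')$, taking expectations gives
\[\Psi(U)\leq\frac1{|S|}\sum_{s\in S}\Psi(s^{-1}U)+p.\qedhere\]
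\end{proof}

We now look at the subspaces on which $\Psi$ is as large as possible. For $j\geq0$, let
\[\psi(j)=\max\{\Psi(U)\mid U\leq M,\ \dim U=j\}.\]
Such subspaces exist because $M$ has infinite dimension, and the maximum is attained because $\Psi$ takes its values in the finite set $[0,r]\cap|S|^{-t}\Z$. We have $\psi(j)\leq\min\{j,r\}$, and $\psi(1)=1$ since $v\in W_t$.

Let $\phi$ be the least concave function on $\{0,1,2,\dots\}$ with $\phi\geq\psi$, and let $a_j=\phi(j)-\phi(j-1)$ be its slopes. We still have $\phi(j)\leq\min\{j,r\}$, so $\phi(0)=0$ and $\phi(1)=1$. By concavity,
\begin{equation}\label{eq:Slopes}
1=a_1\geq a_2\geq\cdots\qquad\text{and}\qquad a_j\leq\frac{\phi(j)}{j}\leq\frac rj.
\end{equation}
The key point is that $\phi$ cannot have a sharp corner.

\begin{lemma}\label{lemma:Corners}
For every $j\geq1$, we have $a_j-a_{j+1}\leq|S|\,p$.
\end{lemma}
\begin{proof}
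We may assume that $a_j>a_{j+1}$. In this case $\phi(j)=\psi(j)$, since otherwise we could decrease $\phi(j)$ slightly and still have a concave function above $\psi$. Let $U$ be a subspace of dimension $j$ with $\Psi(U)=\phi(j)$.

We claim that $v\in U$. If not, then $\Psi(U+Kv)\geq\Psi(U)+1$, because $v$ always belongs to $W_t$. This gives $a_{j+1}\geq1\geq a_j$, a contradiction.

As $U$ has finite dimension and contains $v$, it is not $G$-invariant. Hence, there is $s_0\in S$ such that $U'=s_0^{-1}U$ is different from $U$. There is then an integer $m\geq1$ such that $U+U'$ and $U\cap U'$ have dimensions $j+m$ and $j-m$. By Lemma \ref{lemma:Supermodular} and the concavity of $\phi$,
\[\Psi(U)+\Psi(U')\leq\phi(j+m)+\phi(j-m)\leq2\phi(j)-m(a_j-a_{j+1}).\]
Therefore, $\Psi(U)-\Psi(s_0^{-1}U)\geq a_j-a_{j+1}$. For every other $s\in S$, we have $\Psi(U)-\Psi(s^{-1}U)\geq0$, since $U$ maximises $\Psi$ in its dimension. We conclude by Lemma \ref{lemma:Harmonic}.
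\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rank}]
Let $J=\lceil2r\rceil$. By \eqref{eq:Slopes}, we have $a_J\leq1/2$, so Lemma \ref{lemma:Corners} gives
\[\frac12\leq a_1-a_J=\sum_{j=1}^{J-1}(a_j-a_{j+1})\leq2r|S|\,p.\]
Consequently,
\[r(t+1)^2-r(t)^2\geq2rp\geq\frac1{2|S|}.\]
This holds for every $t\geq0$, and $r(0)=1$. Thus, $r(t)^2\geq(t+1)/2|S|$.
\end{proof}

\section{Growth of wreath products and full groups}\label{sec:Proof}

\subsection{Proof of the main theorem}

We first turn the dimension estimate into an entropy estimate. To do so, we insert random powers of a fixed element $z$ between the steps of the walk.

\begin{prop}\label{prop:Entropy}
Let $G$ be a group with a finite symmetric generating set $S$, and let $N$ be the normal closure of an element $z\in G$. Suppose that $M=(N/N')\otimes K$ has infinite dimension for some field $K$. Let $\mu$ be the law of $z^{\varepsilon}Yz^{\varepsilon'}$, where $\varepsilon$, $Y$ and $\varepsilon'$ are independent and uniformly distributed on $\{-1,0,1\}$, $S$ and $\{-1,0,1\}$ respectively. Then, $\mu$ is symmetric, its support generates $G$, and the $\mu$-random walk satisfies
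\[H(X_t)\geq\log(3/2)\sqrt{\frac{t}{2|S|}}\qquad\text{for all }t\geq1.\]
\end{prop}
\begin{proof}
The inverse of $z^{\varepsilon}Yz^{\varepsilon'}$ is $z^{-\varepsilon'}Y^{-1}z^{-\varepsilon}$, so $\mu$ is symmetric, and its support contains $S$.

Let $\pi\colon N\to M$ be the natural homomorphism, which is equivariant for the action of $G$ by conjugation. The orbit of $v=\pi(z)$ spans $M$. Let us write the $i$\textsuperscript{th} step of the walk as $z^{\varepsilon_i}Y_iz^{\varepsilon_i'}$, and set $g_0=1$ and $g_i=Y_1\cdots Y_i$. Then, $X_tg_t^{-1}\in N$ and
\[\pi(X_tg_t^{-1})=\sum_{i=1}^t\big(\varepsilon_i\,g_{i-1}v+\varepsilon_i'\,g_iv\big).\]

Let us condition on $Y_1,\dots,Y_t$, and choose $I\subseteq\{1,\dots,t\}$ such that $(g_{i-1}v)_{i\in I}$ is a basis of $W_{t-1}$. Once we also fix all the $\varepsilon'_i$ and all the $\varepsilon_i$ with $i\notin I$, the formula above shows that $X_t$ determines the image in $K$ of $\varepsilon_i$ for every $i\in I$. These images are independent, and each of them takes any given value with probability at most $2/3$. Hence, conditionally on $Y_1,\dots,Y_t$, the variable $X_t$ takes any given value with probability at most $(2/3)^{\dim W_{t-1}}$. It follows that
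\[H(X_t)\geq H(X_t\mid Y_1,\dots,Y_t)\geq\log(3/2)\,\E\dim W_{t-1},\]
and we conclude by Theorem \ref{thm:Rank}.
\end{proof}

All the pieces are now in place.

\begin{MainThm}
Let $G$ be a finitely generated group, and suppose that the normal closure of some element of $G$ has an abelianisation that is not finitely generated. Then, $\gamma_G(n)\succcurlyeq\exp(n^{2/3})$.
\end{MainThm}
\begin{proof}
If $G$ has exponential growth, there is nothing to prove. Otherwise, Proposition \ref{prop:Field} shows that the hypothesis of Proposition \ref{prop:Entropy} is satisfied, and the result follows from Proposition \ref{prop:EntropyGrowth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Wreath}]
As $W\wr_XG$ is finitely generated and $W\neq1$, the group $G$ is finitely generated and has finitely many orbits on $X$. Let $x\in X$ be a point whose orbit is infinite, and let $z$ be a non-trivial element of the copy of $W$ indexed by $x$. In the finitely generated subgroup $\langle z,G\rangle$, the normal closure of $z$ is a direct sum of infinitely many copies of $\langle z\rangle$. Theorem \ref{thm:Main} applies to this subgroup.
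\end{proof}

\subsection{Full groups}

A simple group has no interesting normal closures, so for Corollary \ref{cor:Full} we must first find a suitable subgroup. Let $G$ be a group of homeomorphisms of a Cantor set $C$. For a clopen set $U\subseteq C$, we denote by $\rist_G(U)$ the \emph{rigid stabiliser} of $U$, which consists of the elements of $G$ that fix every point outside $U$.

\begin{defn}\label{defn:Cycles}
Let $V\subseteq C$ be clopen and let $g,h\in G$ be such that $V$, $gV$ and $hV$ are pairwise disjoint. The \emph{$3$-cycle} $c(V;g,h)$ is the homeomorphism equal to $g$ on $V$, to $hg^{-1}$ on $gV$, to $h^{-1}$ on $hV$, and to the identity elsewhere. We say that $G$ \emph{contains its $3$-cycles} if all of these homeomorphisms belong to $G$.
\end{defn}

From now on, we assume that $G$ satisfies the hypotheses of Corollary \ref{cor:Full}. Since the action is minimal and $C$ has no isolated points, every orbit meets every non-empty open set in infinitely many points.

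\begin{lemma}\label{lemma:Germs}
Let $U$ be clopen, and let $x\in U$ and $g\in G$ be such that $gx\in U$. Then, some element of $\rist_G(U)$ coincides with $g$ on a neighbourhood of $x$.
\end{lemma}
\begin{proof}
Choose $h\in G$ such that $hx\in U\setminus\{x,gx\}$. If $gx\neq x$, we can take $c(V;g,h)$, where $V$ is a small enough clopen neighbourhood of $x$. If $gx=x$, we apply the previous case to $h$ at $x$ and to $gh^{-1}$ at $hx$, and we compose the two elements obtained.
\end{proof}

\begin{lemma}\label{lemma:NoPartition}
The group $G$ preserves no partition of $C$ into two or more non-empty clopen sets.
\end{lemma}
\begin{proof}
Let $P$ be a cell of such a partition and let $x\in P$. Choose $g,h\in G$ such that $gx\notin P$ and $hx\notin\{x,gx\}$, as well as a point $y\in P\setminus\{x,hx\}$. If $V$ is a small enough clopen neighbourhood of $x$, then $c(V;g,h)$ fixes $y$ and sends $x$ outside of $P$, so it does not preserve the partition.
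\end{proof}

The next lemma transfers this property to a finitely generated subgroup of any rigid stabiliser.

\begin{lemma}\label{lemma:InfiniteOrbit}
Let $U$ be a clopen set different from $\emptyset$ and $C$. There exist a finitely generated subgroup $L\leq\rist_G(U)$ and a clopen set $V\subseteq U$ whose $L$-orbit is infinite.
\end{lemma}
\begin{proof}
By minimality and compactness, there are a partition of $C$ into non-empty clopen sets $C_1,\dots,C_m$ and elements $g_1,\dots,g_m\in G$ such that $g_iC_i\subseteq U$. As $U\neq C$, we have $m\geq2$. Let $S$ be a finite generating set of $G$. For $s\in S$ and $1\leq i,j\leq m$, we set
\[D_{s,i,j}=g_i(C_i\cap s^{-1}C_j).\]
This is a clopen subset of $U$, which $g_jsg_i^{-1}$ maps into $g_jC_j\subseteq U$. By Lemma \ref{lemma:Germs} and compactness, we can cut $D_{s,i,j}$ into finitely many clopen \emph{pieces}, on each of which $g_jsg_i^{-1}$ coincides with an element of $\rist_G(U)$. Let $L$ be the subgroup generated by the finitely many elements obtained in this way, for all $s$, $i$ and $j$.

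Suppose that every piece has a finite $L$-orbit. Then, there is a finite $L$-invariant partition $\mathcal P$ of $U$ into non-empty clopen sets such that every piece is a union of cells. For each $s$, the set $g_iC_i$ is the union over $j$ of the $D_{s,i,j}$, so it is also a union of cells. Therefore,
\[\mathcal Q=\{g_i^{-1}P\mid 1\leq i\leq m,\ P\in\mathcal P,\ P\subseteq g_iC_i\}\]
is a partition of $C$ into at least two non-empty clopen sets.

Let $g_i^{-1}P\in\mathcal Q$ and $s\in S$. The cell $P$ lies in a piece of $D_{s,i,j}$ for some $j$, so there is $a\in L$ such that $g_jsg_i^{-1}P=aP$. The set $aP$ is a cell of $\mathcal P$ contained in $g_jC_j$, and thus $sg_i^{-1}P=g_j^{-1}aP\in\mathcal Q$. Hence $G$ preserves $\mathcal Q$, which contradicts Lemma \ref{lemma:NoPartition}. Some piece must therefore have an infinite $L$-orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Full}]
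As orbits are infinite, we can find a non-empty clopen set $U$ and elements $h_0=1,h_1,h_2\in G$ such that $U$, $h_1U$ and $h_2U$ are pairwise disjoint. We identify the union of these three sets with $U\times\Z/3\Z$ through the map $(x,i)\mapsto h_ix$.

For a clopen set $V\subseteq U$, the element $z_V=c(V;h_1,h_2)\in G$ acts on this union by $(x,i)\mapsto(x,i+\mathbf 1_V(x))$ and fixes all other points. The elements $z_V$ are thus pairwise distinct, they commute, and their cubes are trivial. For $a\in\rist_G(U)$, the element
\[\hat a=a\,(h_1ah_1^{-1})\,(h_2ah_2^{-1})\in G\]
acts by $(x,i)\mapsto(ax,i)$ and fixes all other points. The map $a\mapsto\hat a$ is a homomorphism, and $\hat az_V\hat a^{-1}=z_{aV}$.

Let $L$ and $V$ be as in Lemma \ref{lemma:InfiniteOrbit}, and let $\Gamma\leq G$ be generated by $z_V$ and the elements $\hat a$ with $a\in L$. The group $\Gamma$ is finitely generated, and the normal closure of $z_V$ in $\Gamma$ is $\langle z_{aV}\mid a\in L\rangle$. This is an infinite abelian group of exponent $3$, so it is not finitely generated. By Theorem \ref{thm:Main}, we have $\gamma_G(n)\succcurlyeq\gamma_\Gamma(n)\succcurlyeq\exp(n^{2/3})$.
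\end{proof}

\end{document}
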